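\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\title{Rainbow linkages and rainbow clique subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every properly edge-coloured $n$-vertex graph of average degree $C(r+\log\log n)\log n$ contains a dense set of vertices in which any $r$ pairs can be joined by paths sharing no internal vertices and repeating no colours. This is optimal up to the constant $C$ for $\log\log n\le r\le\sqrt n$. It follows that average degree $C(t^2+\log\log n)\log n$ forces a rainbow subdivision of $K_t$. The best previous bound was $Ct^2\log n(\log\log n)^6$.

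We also prove that, for fixed $t$, the average degree that forces a rainbow subdivision of $K_t$ is within a constant factor of the one that forces a single rainbow cycle. So the rainbow subdivision conjecture is equivalent to the rainbow cycle conjecture.
\end{abstract}

\section{Introduction}

Average degree $O(t^2)$ forces a subdivision of $K_t$, by theorems of Bollob\'as and Thomason \cite{BT} and of Koml\'os and Szemer\'edi \cite{KS}. The proof in \cite{BT} goes through a stronger fact: average degree $O(r)$ forces a subgraph in which any $r$ disjoint pairs of vertices can be joined by disjoint paths. We prove rainbow versions of these results.

Graphs are simple unless stated otherwise, logarithms are natural, and $n\ge3$. An edge-coloured graph is \emph{rainbow} if no colour occurs twice. For $t\ge3$, let $d_t(n)$ be the largest average degree of a properly edge-coloured graph on at most $n$ vertices with no rainbow subdivision of $K_t$.

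The case $t=3$ is the rainbow cycle problem of Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV}, who showed that $d_3(n)=\Omega(\log n)$. The best upper bound is $d_3(n)=O(\log n\log\log n)$, due to Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ}. Lin \cite{Lin} recently gave a short proof. The \emph{rainbow cycle conjecture} states that $d_3(n)=O(\log n)$.

Jiang, Methuku and Yepremyan \cite{JMY} introduced the problem for larger fixed $t$ and proved $d_t(n)\le e^{O(\sqrt{\log n})}$. This was improved to $(\log n)^{O(1)}$ by Jiang, Letzter, Methuku and Yepremyan \cite{JLMY}, to $(\log n)^{6+o(1)}$ by Tomon \cite{Tomon}, and to $(\log n)^{2+o(1)}$ by Wang \cite{Wang}. The best known bound, valid for all $t$, is due to Kuang and Wang \cite{KW}:
\[
d_t(n)=O\big(t^2\log n\,(\log\log n)^6\big).
\]
The \emph{rainbow subdivision conjecture} states that $d_t(n)=O_t(\log n)$ for every $t$. See \cite[Section 8]{Mont} for both conjectures.

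\subsection*{Results}

Call $S\subseteq V(G)$ \emph{rainbow $r$-linked} if the following holds. For any $a_1,b_1,\dots,a_r,b_r\in S$ with $a_i\ne b_i$, there are paths $P_i$ in $G$ from $a_i$ to $b_i$ such that no colour is used twice on $P_1,\dots,P_r$, and no internal vertex of one path lies on another. Different pairs are allowed to overlap or coincide.

\begin{theorem}\label{thm:link}
There is an absolute constant $C$ such that, for all $r\ge1$, every properly edge-coloured $n$-vertex graph $G$ with average degree
\[
d(G)\ge C(r+\log\log n)\log n
\]
has a rainbow $r$-linked set $S$ with $d(G[S])\ge d(G)/20$.
\end{theorem}

Taking $r=\binom t2$ gives a rainbow subdivision of $K_t$ on any $t$ branch vertices in $S$.

\begin{corollary}\label{cor:sub}
Uniformly in $t$, we have $d_t(n)=O\big((t^2+\log\log n)\log n\big)$.
\end{corollary}

For $t\ge\sqrt{\log\log n}$ this is $O(t^2\log n)$, with no $\log\log n$ factor. For smaller $t$ it matches the best bound known for cycles. Our second theorem shows that, for fixed $t$, all the remaining difficulty lies in the cycle problem.

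\begin{theorem}\label{thm:red}
There is an absolute constant $C$ such that $d_3(n)\le d_t(n)\le Ct^4d_3(n)$ for all $t\ge3$. In particular, the rainbow subdivision conjecture is equivalent to the rainbow cycle conjecture.
\end{theorem}

We complement these theorems with two constructions.

\begin{proposition}\label{prop:low}
\emph{(i)} For $2\le r\le\sqrt n$ there is a properly edge-coloured graph on at most $n$ vertices, with average degree $\Omega(r\log n)$, in which no two adjacent vertices are joined by $r$ paths with pairwise disjoint colour sets.

\emph{(ii)} For $3\le t\le(n/2)^{1/4}$ we have $d_t(n)=\Omega(t^2\log n/\log t)$.
\end{proposition}

By (i), Theorem~\ref{thm:link} is optimal up to the constant whenever $\max(2,\log\log n)\le r\le\sqrt n$. In this range, $\Theta(r\log n)$ is also the average degree that forces two adjacent vertices joined by $r$ internally disjoint paths with rainbow union. This is a sharp rainbow analogue of a theorem of Mader \cite{Mader}.

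We do not settle the rainbow cycle conjecture. Also, a factor $\log t$ separates Corollary~\ref{cor:sub} from (ii) for large $t$, and unlike \cite{KW} we do not bound the lengths of the paths.

\subsection*{Method}

Known arguments spend degree $\log n\log\log n$ on a single rainbow connection. We grow all $r$ paths at once, and measure progress by one potential that gives the $i$th endpoint weight $2^{-i}$. The key point, Lemma~\ref{lem:key}, is that the influence of a colour or vertex on this potential controls its effect on all $r$ endpoints simultaneously. As we sample more vertices and colours, the potential therefore decays at rate $\Omega(d(G)/\log n)$, with no loss in $r$. It starts at $O(\log n)$ and must reach $e^{-\Theta(r)}$, which explains the sum $r+\log\log n$.

Lemma~\ref{lem:key} is quadratic, so we need a logarithmic Sobolev inequality in place of the usual expansion of sets. We obtain one from a weighted version of Wang's log-maximal subgraphs \cite{Wang}. Charging a blocked edge to the effect of deleting its colour is an idea from \cite{ABSZZ}. Implementing it through Russo's formula, and comparing with neighbouring samples, follows \cite{Lin}. The proof of Theorem~\ref{thm:red}, in Section~\ref{sec:red}, is elementary and independent of the rest.

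\section{A weighted expander}\label{sec:exp}

Sections \ref{sec:exp}--\ref{sec:join} prove Theorem~\ref{thm:link}. Put $d=\lceil d(G)/4\rceil$. Take a bipartite subgraph of minimum degree at least $d$, with parts $X,Y$ where $|X|\ge|Y|$. Delete edges until every vertex of $X$ has degree exactly $d$. From now on we work in this subgraph. Set
\[
k=\log n,\qquad \lambda=\frac d{8k},\qquad \kappa=2^{-41}\lambda .
\]
By increasing $r$ if necessary and choosing $C$ large, we may assume that
\begin{equation}\label{eq:par}
r\ge\log k\qquad\text{and}\qquad\kappa\ge C_0r,
\end{equation}
where $C_0$ is a sufficiently large absolute constant.

Let $h(a,b)=ab/(a+b)$, with $h(0,0)=0$. Choose a probability measure $\mu$ on the vertices that maximises
\[
\Phi(\mu)=\sum_{xy\in E}h(\mu_x,\mu_y)+\lambda\sum_x\mu_x\log\mu_x .
\]
The uniform measure shows that $\Phi(\mu)\ge d/4-\lambda k=d/8$. Let $V$ be the support of $\mu$, and discard all other vertices. Give each edge the weight $w_{xy}=h(\mu_x,\mu_y)$. Then
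\begin{equation}\label{eq:w}
w_{xy}\le\min(\mu_x,\mu_y),\qquad \sum_{xy}w_{xy}\ge d/8,\qquad w_{xy}(a\pm b)^2\le\mu_xa^2+\mu_yb^2,
\end{equation}
where the last inequality is Cauchy--Schwarz.

For $W\subseteq V$ and $g:W\to[0,\infty)$ with $\mu$-weighted mean $\bar g$, write
\[
\Ent_W(g)=\sum_{x\in W}\mu_xg_x\log\frac{g_x}{\bar g}
=\inf_{a>0}\sum_{x\in W}\mu_x\Big(g_x\log\frac{g_x}a-g_x+a\Big).
\]
The summands on the right are nonnegative. So restricting $g$ to a smaller set cannot increase its entropy.

\begin{lemma}\label{lem:lsi}
\emph{(a)} Every $f:V\to\mathbb R$ satisfies $\sum_{xy}w_{xy}(f_x-f_y)^2\ge\lambda\Ent_V(f^2)$.

\emph{(b)} Every $x\in V$ has $\mu_x\le2/d$.

\emph{(c)} There is a set $S\subseteq V$ inducing average degree at least $d/5$, in which every vertex has at least $d/8-1$ neighbours $y\in V$ with $\mu_y\ge n^{-3}$.
\end{lemma}

\begin{proof}
At the maximum, the partial derivatives of $\Phi$ agree on $V$. Thus
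\begin{equation}\label{eq:EL}
\sum_{y\sim x}\Big(\frac{\mu_y}{\mu_x+\mu_y}\Big)^2+\lambda\log\mu_x=\Phi(\mu)\qquad(x\in V),
\end{equation}
where the common value is found by averaging against $\mu$.

For (a), scale $f$ so that $\nu=f^2\mu$ is a probability measure. Averaging \eqref{eq:EL} against $\nu$ gives
\[
0\le\Phi(\mu)-\Phi(\nu)=\sum_{xy}\left[\frac{\nu_x\mu_y^2+\nu_y\mu_x^2}{(\mu_x+\mu_y)^2}-h(\nu_x,\nu_y)\right]-\lambda\Ent_V(f^2).
\]
The bracket is zero if $\nu_x=\nu_y=0$. Otherwise it equals
\[
\frac{(\nu_x\mu_y-\nu_y\mu_x)^2}{(\mu_x+\mu_y)^2(\nu_x+\nu_y)}
=\frac{w_{xy}^2(f_x+f_y)^2(f_x-f_y)^2}{\mu_xf_x^2+\mu_yf_y^2},
\]
which is at most $w_{xy}(f_x-f_y)^2$ by \eqref{eq:w}.

For (b), the sum in \eqref{eq:EL} is at least $d/8$ and at most $\sum_y\mu_y/(4\mu_x)\le1/(4\mu_x)$.

For (c), let $S_s=\{x:\mu_x\ge s\}$. Then $\int_0^\infty|S_s|\,ds=1$, while
\[
\int_0^\infty e(S_s)\,ds=\sum_{xy}\min(\mu_x,\mu_y)\ge d/8.
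\]
The range $s<n^{-2}$ contributes at most $1$ to this integral. So some nonempty $S=S_s$ with $s\ge n^{-2}$ spans at least $(d/8-1)|S|\ge d|S|/10$ edges. For $x\in S$, the neighbours with $\mu_y<n^{-3}$ contribute at most $1$ in total to the sum in \eqref{eq:EL}, and each other neighbour contributes at most $1$.
\end{proof}

We will show that this set $S$ is rainbow $r$-linked.

\section{Deleting vertices and colours}

Let $\Omega$ be the disjoint union of $V$ and the set of colours in use, so $|\Omega|\le n^2$. For $\omega\subseteq\Omega$, let $G_\omega$ be the graph on $W_\omega=\omega\cap V$ formed by the edges whose ends and colour all lie in $\omega$. Put
\[
\cE_\omega(f)=\sum_{xy\in E(G_\omega)}w_{xy}(f_x-f_y)^2 .
\]
Call $\omega$ an \emph{$\alpha$-expander} if $\cE_\omega(f)\ge\alpha\Ent_{W_\omega}(f^2)$ for all $f$. By Lemma~\ref{lem:lsi}, $\Omega$ is a $\lambda$-expander.

We use two standard results.
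\begin{itemize}
\item[(F1)] \cite[Lemma 3.1 and Theorem 3.5]{DSC} Let $-L$ generate a reversible continuous-time Markov chain on a finite probability space. Suppose $\langle f,Lf\rangle\ge\alpha\Ent(f^2)$ for all $f$, where $\alpha>0$. Then $\langle f,Lf\rangle\ge2\alpha\|f\|_2^2$ for all $f$ of mean zero, and $\|e^{-sL}\|_{2\to q}\le1$ for $s>0$ and $q=1+e^{4\alpha s}$.
\item[(F2)] \cite[Lemma 3.4]{Tropp} Independent random self-adjoint matrices $M_j$ satisfy
\[
\E\tr\exp\Big(\sum_jM_j\Big)\le\tr\exp\Big(\sum_j\log\E e^{M_j}\Big).
\]
\end{itemize}

\begin{lemma}\label{lem:del}
Let $\omega$ be an $\alpha$-expander, where $\alpha>0$, and let $T\subseteq\omega$.

\emph{(a)} If $|T|\le\alpha$, then $\omega\setminus T$ is an $\alpha/2$-expander.

\emph{(b)} If $T$ contains each element independently with probability $\varepsilon\le1/24$, then $\omega\setminus T$ is an $\alpha/2$-expander with probability at least $1-4ke^{-\alpha/2}$.
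\end{lemma}

\begin{proof}
Write $W=W_\omega$. We may assume $|W|\ge2$. For a colour $c\in\omega$ and a vertex $v\in\omega$, define quadratic forms by the following sums over edges of $G_\omega$:
\[
Q_c(f)=\sum_{xy\text{ of colour }c}w_{xy}(f_x-f_y)^2,\qquad
Q_v(f)=\min_{a\in\mathbb R}\sum_{y\sim v}w_{vy}(f_y-a)^2 .
\]
These forms are unchanged by adding a constant to $f$, and $\sum_{\xi\in\omega}Q_\xi\le3\cE_\omega$. By \eqref{eq:w}, and because colour classes are matchings, $0\le Q_\xi(f)\le\sum_{x\in W}\mu_xf_x^2$ for every $\xi\in\omega$.

We claim that $\omega\setminus T$ is an $\alpha/2$-expander whenever
\begin{equation}\label{eq:dom}
\sum_{\xi\in T}Q_\xi\le\tfrac12\cE_\omega .
\end{equation}
Given $f$ on $W\setminus T$, extend it to $W$ so as to minimise $\cE_\omega(f)$. Then the edges at each vertex $v\in T$ contribute exactly $Q_v(f)$ to $\cE_\omega(f)$. Hence
\[
\cE_{\omega\setminus T}(f)\ge\cE_\omega(f)-\sum_{\xi\in T}Q_\xi(f)\ge\frac\alpha2\Ent_W(f^2)\ge\frac\alpha2\Ent_{W\setminus T}(f^2),
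\]
as claimed.

Identify the forms with self-adjoint operators on $\ell^2(W,\mu)$, and let $L$ correspond to $\cE_\omega$. Thus $0\preceq Q_\xi\preceq I$, and (F1) applies with the probability measure $\pi=\mu/\mu(W)$. On functions of mean zero we have $L\succeq2\alpha I$. This gives \eqref{eq:dom} when $|T|\le\alpha$, proving (a).

For (b), let $q=1+e^{\alpha/2}$ and let $q'$ be its conjugate exponent. By (F1) and duality, $\|e^{-L/8}\|_{q'\to2}\le1$, where norms are taken with respect to $\pi$. So
\[
\tr e^{-L/4}=\sum_x\pi_x\big\|e^{-L/8}(\one_x/\pi_x)\big\|_2^2\le\sum_x\pi_x^{1-2/q}\le n^{2/q}.
\]
Also $\log\E\exp(\one_{\xi\in T}Q_\xi)\preceq\varepsilon(e^{Q_\xi}-I)\preceq2\varepsilon Q_\xi$. Write $\tr_0$ for the trace on functions of mean zero. Then (F2) gives
\[
\E\tr_0\exp\Big(\sum_{\xi\in T}Q_\xi-\frac L2\Big)\le\tr_0e^{(6\varepsilon-1/2)L}\le\tr_0e^{-L/4}\le\exp(2ke^{-\alpha/2})-1 .
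\]
If \eqref{eq:dom} fails, the trace on the left exceeds $1$. Part (b) follows from Markov's inequality and the bound $\min(1,e^u-1)\le2u$ for $u\ge0$.
\end{proof}

\section{Growing all the paths at once}

\subsection{The potential}

Let $U\subseteq V^r$ and $W\subseteq V$, with $|W|\ge r$. A \emph{prefix} is a sequence $\sigma$ of at most $r$ distinct vertices of $W$. For $|\sigma|<r$ and $z\in W\setminus\sigma$, put $\pi_\sigma(z)=\mu_z/\mu(W\setminus\sigma)$. Define a function $F=F[U,W]$ from prefixes to $[0,1]$ by
\[
F(\sigma)=\one_{\sigma\in U}\quad(|\sigma|=r),\qquad
F(\sigma)=\Big(\sum_{z\in W\setminus\sigma}\pi_\sigma(z)F(\sigma z)\Big)^{1/2}\quad(|\sigma|<r).
\]
Call $\sigma$ \emph{live} if $F(\sigma)>0$, that is, if $\sigma$ extends to a prefix in $U$. Suppose the empty prefix is live. Our potential is
\[
\Psi=-\log F(\varnothing).
\]
Let $\pi$ be the law of the sequence of length $r$ generated by the transitions $\pi_\sigma$. Jensen's inequality, applied at each level, gives
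\begin{equation}\label{eq:jensen}
\pi(U)\ge F(\varnothing)^{2^r}\ge1-2^r\Psi .
\end{equation}

For live $\sigma$ with $|\sigma|<r$, define a probability measure $\nu_\sigma$ and weights $m$ by
\[
\nu_\sigma(z)=\frac{\pi_\sigma(z)F(\sigma z)}{F(\sigma)^2},\qquad m(\varnothing)=1,\qquad m(\sigma z)=\tfrac12m(\sigma)\nu_\sigma(z).
\]
All sums weighted by $m$ or $\nu$ run over live prefixes only. Put
\[
\KL_\sigma=\sum_z\nu_\sigma(z)\log\frac{\nu_\sigma(z)}{\pi_\sigma(z)}\ge0,\qquad
\psi_i=\sum_{|\sigma|=i}m(\sigma)\log\frac1{F(\sigma)} .
\]
The definitions give $\psi_i-\psi_{i+1}=\frac12\sum_{|\sigma|=i}m(\sigma)\KL_\sigma$. Since $\psi_0=\Psi$ and $\psi_r=0$,
\begin{equation}\label{eq:chain}
\Psi=\frac12\sum_{|\sigma|<r}m(\sigma)\KL_\sigma\qquad\text{and}\qquad\psi_i\le\Psi\ \text{ for all }i.
\end{equation}

The next lemma shows that the change of $F$ at the empty prefix controls its change at every level. We will use (a) for deleting a colour and (b) for deleting a vertex.

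\begin{lemma}\label{lem:key}
Let $F=F[U,W]$, where $\mu(W)\ge1/10$ and $F(\varnothing)>0$.

\emph{(a)} If $U'\subseteq U$ and $\delta=1-F[U',W]/F$, then $\sum_\sigma m(\sigma)\delta(\sigma)^2\le2\delta(\varnothing)$.

\emph{(b)} For each $u\in W$, let $U_u\subseteq U$ and $\delta_u=1-F[U_u,W-u]/F$. Then
\[
\sum_{u\in W}\ \sum_{\sigma\not\ni u}m(\sigma)\delta_u(\sigma)^2\le2\sum_{u\in W}\delta_u(\varnothing)+5r\Psi .
\]
\end{lemma}

\begin{proof}
Suppose functions $s,b$ satisfy $\sum_z\nu_\sigma(z)s(\sigma z)\le2s(\sigma)-b(\sigma)$ for all live $\sigma$ with $|\sigma|<r$. Multiplying by $m(\sigma)$ and telescoping gives
\begin{equation}\label{eq:tel}
\sum_{|\sigma|<r}m(\sigma)b(\sigma)+2\sum_{|\sigma|=r}m(\sigma)s(\sigma)\le2s(\varnothing).
\end{equation}
Note also that $F[U',W]$ and $F[U_u,W-u]$ vanish wherever $F$ does.

For (a), the recursion reads $(1-\delta(\sigma))^2=\sum_z\nu_\sigma(z)(1-\delta(\sigma z))$. Equivalently,
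\[
\sum_z\nu_\sigma(z)\delta(\sigma z)=2\delta(\sigma)-\delta(\sigma)^2 .
\]
Apply \eqref{eq:tel}, using that $\delta(\sigma)\in\{0,1\}$ when $|\sigma|=r$.

For (b), write $\rho_u=1-\delta_u$, which may exceed $1$. For $u\in W\setminus\sigma$, the recursion reads
\begin{equation}\label{eq:rec}
(1-\pi_\sigma(u))\,\rho_u(\sigma)^2=\sum_{z\ne u}\nu_\sigma(z)\rho_u(\sigma z).
\end{equation}
By Lemma~\ref{lem:lsi}(b) we have $\pi_\sigma(u)\le1/2$, so downward induction gives $\rho_u(\sigma)\le2$. Also $\rho_u(\sigma)\le1/F(\sigma)$. As $\rho^2-1\le5\log\rho$ on $[1,2]$, it follows that
\[
\rho_u(\sigma)^2-1\le5\log(1/F(\sigma)).
\]
Put $s(\sigma)=\sum_{u\in W\setminus\sigma}\delta_u(\sigma)$ and $N=|W\setminus\sigma|$. Summing \eqref{eq:rec} over $u\in W\setminus\sigma$ gives
\[
N-2s(\sigma)+\sum_u\delta_u(\sigma)^2-\sum_u\pi_\sigma(u)\rho_u(\sigma)^2=N-1-\sum_z\nu_\sigma(z)s(\sigma z).
\]
Therefore
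\[
\sum_z\nu_\sigma(z)s(\sigma z)\le2s(\sigma)-\sum_u\delta_u(\sigma)^2+5\log\frac1{F(\sigma)} .
\]
Now apply \eqref{eq:tel}. When $|\sigma|=r$ we have $s(\sigma)=\sum_u\delta_u(\sigma)^2$. The logarithmic terms total $5\sum_{i<r}\psi_i\le5r\Psi$ by \eqref{eq:chain}.
\end{proof}

We need one more observation. For live $\sigma$ with $|\sigma|<r$, set
\begin{equation}\label{eq:Lam}
\Lambda(\sigma)=\frac{m(\sigma)}{2\mu(W\setminus\sigma)F(\sigma)^2},\qquad\text{so that}\qquad m(\sigma z)=\Lambda(\sigma)\mu_zF(\sigma z).
\end{equation}
Then
\[
\Lambda(\varnothing)=\frac1{2\mu(W)F(\varnothing)^2},\qquad
\Lambda(\sigma z)=\frac{\Lambda(\sigma)\mu_z}{2\mu(W\setminus\sigma z)F(\sigma z)} .
\]
Consequently, \emph{if $U$ shrinks while $W$ stays fixed, then $\Lambda(\sigma)$ does not decrease at any prefix that remains live.}

\subsection{Almost every sequence of endpoints is reachable}

Fix $B\subseteq S$ with $|B|\le2r$, and fix $a_1,\dots,a_r\in B$. For $\omega\subseteq\Omega\setminus B$, let $U(\omega)$ be the set of sequences $(z_1,\dots,z_r)\in W_\omega^r$ with the following property. There are paths from $a_i$ to $z_i$, for $1\le i\le r$, whose colours and non-initial vertices are all distinct elements of $\omega$.

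Extending the $i$th path by one edge gives the following rule. If $c,u\in\omega$ and $zu$ is an edge of colour $c$, then
\begin{equation}\label{eq:move}
\sigma z\tau\in U(\omega-c-u)\quad\Longrightarrow\quad\sigma u\tau\in U(\omega).
\end{equation}
Below, a \emph{$p$-random} subset contains each element independently with probability $p$.

\begin{proposition}\label{prop:grow}
Let $\omega$ be a $\frac13$-random subset of $\Omega\setminus B$. Independently, let $z_1,\dots,z_r$ be independent samples from $\mu$. The probability that the $z_i$ are distinct vertices of $W_\omega$ but $(z_1,\dots,z_r)\notin U(\omega)$ is at most $e^{-\kappa/300}$.
\end{proposition}

\begin{proof}
Let $\omega$ be a $p$-random subset of $\Omega\setminus B$, where $1/4\le p\le1/3$. Write $F_\omega=F[U(\omega),W_\omega]$, and define $\Psi_\omega,m_\omega,\Lambda_\omega$ accordingly.

\medskip\noindent\emph{Step 1: typical samples.}
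Call an edge $a_iy$ \emph{usable} if $\mu_y\ge n^{-3}$ and both $y$ and the colour of $a_iy$ lie in $\omega$. Call $\omega$ \emph{regular} if $\mu(W_\omega)\ge1/10$ and each $a_i$ has at least $2r$ usable edges. In that case we can greedily choose one usable edge for each $i$, with distinct ends $y$ and distinct colours. Hence $F_\omega(\varnothing)\ge\prod_{i=1}^r(n^{-3})^{2^{-i}}$, and so $\Psi_\omega\le3k$.

Let $\cR_j$ be the event that $\omega$ is regular and remains so after deleting any set of at most $j$ elements. By Lemma~\ref{lem:lsi}(b), $\mu(W_\omega)$ is a sum of independent terms of size at most $2/d$, and its mean is at least $1/5$. By Lemma~\ref{lem:lsi}(c), each $a_i$ has at least $d/10$ edges that are usable independently with probability $p^2\ge1/16$. Chernoff's bound and the identity $d=2^{44}\kappa k$ give
\[
\PP(\cR_2^c)\le(r+1)e^{-d/2000}\le n^{-3}e^{-\kappa}.
\]

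By Lemma~\ref{lem:del}(a), $\Omega\setminus B$ is a $\lambda/2$-expander. We can generate $\omega$ by $40$ rounds of deletion, each with probability $1-p^{1/40}\le1/24$. Let $\cG$ be the event that $\cR_2$ holds and $\omega$ is a $\kappa$-expander. Lemma~\ref{lem:del}(b) gives
\[
\PP(\cG^c)\le161ke^{-\kappa}.
\]

\medskip\noindent\emph{Step 2: influences.}
For $\omega\in\cR_1$, $\xi\in\omega$ and $u\in W_\omega$, put
\[
\delta_{\omega,\xi}=1-\frac{F_{\omega-\xi}}{F_\omega},\qquad
\widetilde F_{\omega,u}=F[U(\omega),W_\omega-u],\qquad
\widetilde\delta_{\omega,u}=1-\frac{\widetilde F_{\omega,u}}{F_\omega}.
\]
Thus $\widetilde F_{\omega,u}$ excludes $u$ as an endpoint but still allows paths to pass through it. We have $\widetilde\delta_{\omega,u}\le\delta_{\omega,u}$, and $\delta_{\omega,c}\ge0$ for every colour $c$. So Lemma~\ref{lem:key} shows that both
\[
J_\omega=\sum_{\xi\in\omega}\sum_{\sigma\not\ni\xi}m_\omega(\sigma)\delta_{\omega,\xi}(\sigma)^2
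\qquad\text{and}\qquad
\widetilde J_\omega=\sum_{u\in W_\omega}\sum_{\sigma\not\ni u}m_\omega(\sigma)\widetilde\delta_{\omega,u}(\sigma)^2
\]
are at most $2\sum_{\xi\in\omega}\delta_{\omega,\xi}(\varnothing)+5r\Psi_\omega$. Since $\delta\le-\log(1-\delta)$, we obtain
\begin{equation}\label{eq:M}
J_\omega,\ \widetilde J_\omega\ \le\ M_\omega:=2\sum_{\xi\in\omega}(\Psi_{\omega-\xi}-\Psi_\omega)+5r\Psi_\omega .
\end{equation}

\medskip\noindent\emph{Step 3: expansion forces large influences.}
Let $\omega\in\cG$, and let $\sigma$ be live with $|\sigma|<r$. By Lemma~\ref{lem:del}(a), $\omega\setminus\sigma$ is a $\kappa/2$-expander. Apply this to $f(z)=\sqrt{F_\omega(\sigma z)}$, for which
\[
\Ent_{W_\omega\setminus\sigma}(f^2)=\mu(W_\omega\setminus\sigma)F_\omega(\sigma)^2\KL_\sigma .
\]
Summing over $\sigma$ and using \eqref{eq:chain} and \eqref{eq:Lam}, we get
\begin{equation}\label{eq:energy}
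\frac\kappa2\Psi_\omega\le\sum_{|\sigma|<r}\ \sum_{zu\in E(G_{\omega\setminus\sigma})}\Lambda_\omega(\sigma)\,w_{zu}\Big(\sqrt{F_\omega(\sigma z)}-\sqrt{F_\omega(\sigma u)}\Big)^2 .
\end{equation}

Consider one term. Name the ends so that $F_\omega(\sigma z)\ge F_\omega(\sigma u)$, and let $c$ be the colour of $zu$. Then
\[
F_{\omega-c-u}(\sigma z)\le\widetilde F_{\omega,z}(\sigma u).
\]
Indeed, both sides are computed by the same recursion over continuations in $W_\omega\setminus(\sigma\cup\{z,u\})$, and \eqref{eq:move} compares their values at length $r$. It follows that
\begin{align*}
0\le\sqrt{F_\omega(\sigma z)}-\sqrt{F_\omega(\sigma u)}
\le{}&\Big(\sqrt{F_\omega(\sigma z)}-\sqrt{F_{\omega-c}(\sigma z)}\Big)\\
&+\Big(\sqrt{F_{\omega-c}(\sigma z)}-\sqrt{F_{\omega-c-u}(\sigma z)}\Big)\\
&+\Big(\sqrt{\widetilde F_{\omega,z}(\sigma u)}-\sqrt{F_\omega(\sigma u)}\Big).
\end{align*}
Now use $(\sqrt a-\sqrt b)^2\le a(1-b/a)^2$, the bound $w_{zu}\le\min(\mu_z,\mu_u)$, and \eqref{eq:Lam}. For the middle bracket, use also $\Lambda_\omega(\sigma)\le\Lambda_{\omega-c}(\sigma)$. Our term of \eqref{eq:energy} is then at most three times
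\begin{equation}\label{eq:three}
m_\omega(\sigma z)\delta_{\omega,c}(\sigma z)^2
+m_{\omega-c}(\sigma z)\delta_{\omega-c,u}(\sigma z)^2
+m_\omega(\sigma u)\widetilde\delta_{\omega,z}(\sigma u)^2 .
\end{equation}
If the prefix in one of these summands is not live, the corresponding bracket vanishes and we read the summand as zero.

Because the colouring is proper, $z$ and $c$ determine $u$. So the first summands in \eqref{eq:three} total at most $J_\omega$. The third summands total at most $\widetilde J_\omega$.

We bound the middle summands in expectation. Fix $\sigma,z,u$, which determines $c$. The map $\omega\mapsto\omega-c$ sends $\{\omega\in\cG:c\in\omega\}$ injectively into $\cR_1$. It multiplies probabilities by $(1-p)/p\ge1$. Summing over $\sigma,z,u$, the expected total of the middle summands on $\cG$ is at most $\E[J_\omega\one_{\cR_1}]$. With \eqref{eq:M}, this proves
\begin{equation}\label{eq:main}
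\frac\kappa2\,\E[\Psi_\omega\one_{\cG}]\le9\,\E[M_\omega\one_{\cR_1}].
\end{equation}

\medskip\noindent\emph{Step 4: the differential inequality.}
Let $\bar\Psi_\omega=\Psi_\omega$ for regular $\omega$, and $\bar\Psi_\omega=3k$ otherwise. Then $\phi(p)=\E\bar\Psi_\omega$ is a polynomial in $p$ with $0\le\phi(p)\le3k$. Differentiating it gives Russo's formula
\[
-p\,\phi'(p)=\E\sum_{\xi\in\omega}(\bar\Psi_{\omega-\xi}-\bar\Psi_\omega).
\]
The sum always has absolute value at most $3kn^2$. So \eqref{eq:main} yields
\[
\frac\kappa2\phi\le-18p\,\phi'+45r\phi+54kn^2\,\PP(\cR_1^c)+\frac{3k\kappa}2\,\PP(\cG^c).
\]
By Step 1 and \eqref{eq:par}, the last two terms total at most $e^{-\kappa/2}$, and $45r+1\le\kappa/6$. Hence $\phi'\le-\kappa\phi/18$ whenever $\phi\ge e^{-\kappa/2}$. Integrating from $1/4$ to $1/3$, and using \eqref{eq:par} again,
\[
\phi(1/3)\le\max\big(e^{-\kappa/2},\,3ke^{-\kappa/216}\big)\le2^{-r}e^{-\kappa/300}.
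\]
Finally, $\mu_z\le\pi_\sigma(z)$. So by \eqref{eq:jensen}, the event in the proposition has conditional probability at most $2^r\bar\Psi_\omega$ given $\omega$. (For irregular $\omega$ this bound is trivial.) Taking expectations completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:link}}\label{sec:join}

The set $S$ from Lemma~\ref{lem:lsi} induces average degree at least $d/5\ge d(G)/20$. Let pairs $(a_i,b_i)$ in $S$ be given, and let $B$ be the set of their vertices. Write $U_a(\omega)$ and $U_b(\omega)$ for the sets $U(\omega)$ with starting vertices $(a_i)$ and $(b_i)$ respectively. We will join the two systems of paths by paths of length two.

Generate a random walk $xyx'$ as follows. Choose an edge $xy$, with $x\in X$ and $y\in Y$, with probability proportional to $w_{xy}$. Then choose a neighbour $x'$ of $y$ with probability proportional to $w_{x'y}$. The edges $xy$ and $x'y$ have the same law. Since degrees in $X$ are at most $d$, \eqref{eq:w} gives
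\begin{equation}\label{eq:marg}
\PP(x=v)=\PP(x'=v)\le8\mu_v\le16/d .
\end{equation}
Also by \eqref{eq:w}, $y$ is any given vertex with probability at most $8/d$, and each of the two edges has any given colour with probability at most $8/d$. Writing $w_v=\sum_{u\sim v}w_{uv}$, we have
\[
\PP(x=x')\le\sum_{v\in Y\cap V}\frac{w_v}{d/8}\cdot\frac{\mu_v}{w_v}\le\frac8d .
\]

Take $r$ independent such walks $x_iy_ix_i'$. Each has five elements, namely three vertices and two colours. Given the earlier walks, the five elements of the next walk are distinct, new and outside $B$ with probability at least $1-8/d-5\cdot7r\cdot16/d\ge1/2$.

Independently, partition $\Omega\setminus B$ uniformly at random into $\omega_1,\omega_2,\omega_3$. With probability at least $2^{-r}3^{-5r}$, all of the following hold:
\begin{itemize}
\item the $5r$ elements are distinct and lie outside $B$;
\item every $x_i$ lies in $\omega_1$ and every $x_i'$ lies in $\omega_2$;
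\item the other $3r$ elements lie in $\omega_3$.
\end{itemize}
By \eqref{eq:marg} and Proposition~\ref{prop:grow}, the probability that these hold but $(x_i)\notin U_a(\omega_1)$ is at most $8^re^{-\kappa/300}$. The same is true for $(x_i')\notin U_b(\omega_2)$. By \eqref{eq:par},
\[
2\cdot8^re^{-\kappa/300}<2^{-r}3^{-5r}.
\]
So in some outcome the three conditions hold, $(x_i)\in U_a(\omega_1)$ and $(x_i')\in U_b(\omega_2)$. Join $a_i$ to $x_i$ through $\omega_1$, continue along $x_iy_ix_i'$, and go on to $b_i$ through $\omega_2$. All colours and internal vertices of these $r$ paths are distinct, and no internal vertex lies in $B$. Thus $S$ is rainbow $r$-linked. \qed

\section{Reduction to rainbow cycles}\label{sec:red}

This section proves Theorem~\ref{thm:red}. Put $D=d_3(n)\ge1$. In an edge-coloured bipartite graph with parts $X,Y$, a \emph{cherry} is a path $vxw$ with $x\in X$. Call it \emph{bad} if no rainbow cycle contains it.

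\begin{lemma}\label{lem:cherry}
Let $H$ be a properly edge-coloured bipartite graph with parts $X,Y$ and at most $n$ vertices. Suppose all degrees in $X$ are at most $\Delta$, a positive integer. Then $H$ has at most $18\Delta D|V(H)|$ bad cherries.
\end{lemma}

\begin{proof}
Let $b$ be the number of bad cherries. Split each $y\in Y$ into $\lceil\deg(y)/\Delta\rceil$ copies, and share its edges among them so that each copy has degree at most $\Delta$. There are at most $|X|+|Y|$ copies in total.

Give each colour an independent uniform \emph{value} in $\{1,\dots,6\Delta\}$. \emph{Select} a bad cherry if its two colours have the same value, and no other colour at its centre or at its two end copies has that value. Each bad cherry is selected with probability at least $\frac1{6\Delta}\cdot\frac12$. Fix an outcome with at least $b/(12\Delta)$ selected cherries.

Regard each selected cherry as an edge between its end copies, coloured by its value. Every edge of $H$ lies in at most one selected cherry. If a selected cherry of value $j$ ends at a given copy, then at most two edges at that copy have a colour of value $j$. So each colour class of this multigraph has maximum degree at most two, and contains a matching with at least a third of its edges. Keeping these matchings gives a properly coloured multigraph $M$ with at least $b/(36\Delta)$ edges and at most $|V(H)|$ vertices.

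Suppose $M$ has a rainbow cycle, where a pair of parallel edges counts as one. Then $H$ has a closed walk $v_0x_1v_1\cdots x_\ell v_\ell$, with $v_\ell=v_0$, in which all colours are distinct and every cherry $v_{i-1}x_iv_i$ is bad. Choose two equal terms of this sequence that are as close together as possible. The segment between them is a rainbow cycle of $H$, of length at least four. Some $x_i$ is an interior term of the segment, so this cycle contains the bad cherry $v_{i-1}x_iv_i$. This is a contradiction.

Hence $M$ is simple and has no rainbow cycle, so $b/(36\Delta)\le D|V(H)|/2$.
\end{proof}

We apply the lemma to a random subgraph. A similar sampling step is used for fault-tolerant spanners in \cite{BP}.

\begin{proof}[Proof of Theorem~\ref{thm:red}]
The first inequality is immediate. For the second, set
\[
s=t^2,\qquad q=\frac1{4s},\qquad\varepsilon=2^{-11}.
\]
Let $G$ have at most $n$ vertices and average degree at least $Ct^4D$. As in Section~\ref{sec:exp}, pass to a bipartite subgraph with $|X|\ge|Y|$ in which every vertex of $X$ has degree $d$. For $C$ large, $d\ge576D/(\varepsilon q)^2$.

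Label all vertices and colours independently. Use label $0$ with probability $1/2$, and each of the labels $1,\dots,2s$ with probability $q$. For $j\ge1$, call two vertices \emph{$j$-joined} if some rainbow path between them has label $j$ on all its colours and internal vertices. Let $\beta(v,w)$ be the probability that $v,w$ are not $j$-joined. It does not depend on $j$.

Let $\Delta=\lceil q^2d/\varepsilon\rceil+2\le4q^2d/\varepsilon$. Form $H$ by keeping the vertices and colours of label $1$, and then deleting the vertices of $X$ whose degree exceeds $\Delta$.

Fix a cherry $vxw$, and condition on its three vertices and two colours having label $1$. By Markov's inequality, $x$ is deleted with probability at most $\varepsilon$. Consider the event that no path witnessing that $v,w$ are $1$-joined avoids $x$ and both colours of the cherry. This event is independent of the conditioning and has probability at least $\beta(v,w)$. If it occurs and $x$ is not deleted, the cherry is bad in $H$. Lemma~\ref{lem:cherry} therefore gives
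\[
q^5\sum_{vxw}\big(\beta(v,w)-\varepsilon\big)\le18\Delta D\,\E|V(H)|\le36\Delta Dq|X| .
\]
There are at least $|X|d^2/4$ cherries, so the average of $\beta$ over them is at most
\[
\varepsilon+\frac{576D}{\varepsilon q^2d}\le2\varepsilon .
\]
Fix $x\in X$ such that the average of $\beta$ over pairs in $N(x)$ is at most $2\varepsilon$.

For distinct $v,u\in N(x)$ and $1\le j\le s$, say that $(v,u,j)$ \emph{fails} unless $v,u$ are both $(2j-1)$-joined and $2j$-joined. The expected number of failing triples is at most $4\varepsilon sd^2$. Let $N_0$ be the set of neighbours of $x$ with label $0$. By Markov's and Chernoff's inequalities, some labelling has $|N_0|\ge d/4$ and at most $8\varepsilon sd^2$ failing triples. Fix such a labelling. The proportion of triples with $v,u\in N_0$ that fail is then at most $256\varepsilon=1/8$.

By averaging, there are distinct $u_1,\dots,u_s,v_1,\dots,v_{2t}\in N_0$ such that at most one eighth of the triples $(v_i,u_j,j)$ fail. At least $t$ of the $v_i$ then fail for at most $s/4$ indices $j$. Take $t$ of these as branch vertices.

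For any two branch vertices, there are at least $s/2\ge\binom t2$ indices at which neither fails. So we can greedily assign a different such index $j$ to each pair $v,v'$. Join $v$ to $u_j$ using label $2j-1$, and join $u_j$ to $v'$ using label $2j$. These segments have different nonzero labels, and their ends have label $0$. Together they form a rainbow subdivision of $K_t$.
\end{proof}

\section{Lower bounds}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
(i) We blow up the hypercube of \cite{KMSV}. Let $s=r-1$ and $\ell=\lfloor\log_2(n/s)\rfloor$. On $\mathbb F_2^\ell\times\mathbb Z_s$, join $(x,a)$ to $(x+e_i,b)$ by an edge of colour $(i,a+b)$, for all $i,a,b$. The colouring is proper, and the degree is $s\ell=\Omega(r\log n)$. Adjacent vertices differ in some coordinate $i$, and every path between them uses one of the $s<r$ colours $(i,\cdot)$.

(ii) Let $\ell=\lfloor\log_2n\rfloor$, $g=\lfloor\ell/(2\log_2t)\rfloor\ge2$ and $d=\lfloor g\binom t2/3\rfloor\ge g$. As in the Gilbert--Varshamov bound, choose $d$ vectors in $\mathbb F_2^\ell$ one at a time, so that none is a sum of fewer than $g$ earlier ones. This is possible because
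\[
\sum_{j\le g}\binom dj\le(ed/g)^g<t^{2g}\le2^\ell .
\]
Colour each edge of the resulting $d$-regular Cayley graph by its generator. Every rainbow cycle has length greater than $g$.

In a rainbow subdivision of $K_t$, each of the $\binom t3$ subdivided triangles would have more than $g$ edges, and each edge would lie in $t-2$ of them. So the subdivision would have more than $g\binom t2/3\ge d$ edges. This is impossible, since there are only $d$ colours. Finally, $d=\Omega(t^2\log n/\log t)$.
\end{proof}

Our results suggest asking whether $d_t(n)=\Theta(t^2\log n/\log t)$ for all $3\le t\le(n/2)^{1/4}$. By Theorem~\ref{thm:red}, the case of any one fixed $t$ is equivalent to the rainbow cycle conjecture.

\end{document}
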